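\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\LL}{\mathscr{L}_N}
\newcommand{\DD}{\mathscr{D}_N}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{S_\star}
\newcommand{\Ly}{L_{\mathbf{y}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\umin}{\underline{u}}
\newcommand{\umax}{\overline{u}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Non-reversible Critical Zero-range Processes]{Non-reversible Critical Zero-range Processes: Local Metastability and Markov Chain Convergence}
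\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies zero-range processes on a finite set with jump rate $g(n)=1+\alpha/n+o(1/n)$, $\alpha\ge1$. At the critical value $\alpha=1$, the metastable motion of the condensate has been known only for one species of particles with symmetric jumps. We prove that the condensate converges to an explicit Markov chain without any reversibility assumption and for any number of species. This settles a conjecture of Kim and Lee. We also obtain sharp asymptotics for the mean transition times and the low-lying spectrum. The proof tests a resolvent equation against an approximate solution of the adjoint equation, as Lee and Seo did for diffusions. The flatness of the resolvent solution is derived from a family of almost superharmonic functions built from sums over pairs of particles.
\end{abstract}

\maketitle

\section{Introduction}

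The subject of this article is the metastable behavior of $N$ particles of $k\ge1$ species on a finite set $S$. Let $\eta_z^i$ be the number of particles of species $i$ at the site $z$, and let $\eta_z=\sum_i\eta^i_z$. The generator of the process is
\begin{equation}\label{e_gen}
(\LL F)(\eta)=\sum_{i=1}^k\sum_{z,z'\in S}g(\eta_z)\,\frac{\eta^i_z}{\eta_z}\,r_i(z,z')\,[F(\eta-e^i_z+e^i_{z'})-F(\eta)]\;,
\end{equation}
where $e^i_z$ is a single particle of species $i$ at $z$, each $r_i$ is the jump rate of an irreducible random walk, and $g(n)=1+\alpha/n+o(1/n)$. For $k=1$ this is the usual zero-range process, a standard model of condensation \cite{Ev,GL}. When $\alpha\ge1$, almost all particles gather at one site. This condensate stays in place for a long time and then moves abruptly to another site.

\subsubsection*{Main contribution of the article}
For $g(n)=(n/(n-1))^\alpha$ with $\alpha>1$, the position of the condensate converges to a Markov chain in the time scale $N^{1+\alpha}$. This was proved by Beltr\'an and Landim \cite{BL2} for reversible walks, by Landim \cite{Lan} for the totally asymmetric walk on a ring, by Seo \cite{Seo} for general walks, and recently by Kim and Lee \cite{KL} for two species. For $\alpha<1$ there is no condensation (see \cite{KL}).

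At the critical value $\alpha=1$, the only results of this type known to us are those of Landim, Marcondes and Seo \cite{LMS1,LMS2}. They treat one species with \emph{symmetric} jumps, in the time scale $N^2\log N$. In the last remark of \cite[Section 1.3]{KL}, Kim and Lee conjecture that their theorem remains true at $\alpha=1$. They identify the main obstacle as \emph{local metastability}: from every configuration of a valley, all particles should gather at the condensate before the process moves far from the valley. They also state that they do not expect the argument of \cite{LMS1} to extend directly to non-reversible, multi-species systems.

We prove this conjecture. Theorem \ref{t_loc} gives local metastability with a power bound on the failure probability. It also shows that complete condensation takes time $O(N^2)$ from every initial configuration. Theorem \ref{t_main} gives the Markov chain convergence, and Theorem \ref{t_EK} gives the mean transition times and the low-lying eigenvalues. At $\alpha=1$ these results are new already for one species, for instance for the totally asymmetric process on a ring. The proof uses only the first-order behavior of $g$ and applies to all $\alpha\ge1$ at once.

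\subsubsection*{Resolvent approach}
The description of metastability by a limiting Markov chain that we use was formulated in \cite{BL1}. By \cite{LMS2}, it is equivalent to a property of the solution of a resolvent equation. For non-reversible diffusions, Lee and Seo \cite{LS} verified this property in three steps, building on \cite{RS}. They bound the energy of the solution, show that the solution is flat on each valley, and identify its values by pairing the equation with a function that nearly solves the \emph{adjoint} equation along the transition paths. We follow their scheme. The one-dimensional profile of our test function is that of \cite{BL2}, and the way in which the species combine in the limiting rates was found in \cite{KL}.

\subsubsection*{Remarks on the critical case}
For diffusions, flatness follows from the energy bound and elliptic regularity. In our problem it is the main difficulty. When $\alpha=1$, the metastable time scale exceeds the diffusive one only by a logarithm, and an empty site acquires a macroscopic number of particles in diffusive time with a probability that is only logarithmically small. In \cite{LMS1} this is handled by a superharmonic function, obtained by taking minima of functions built from quadratic forms attached to the symmetric walk.

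We keep the idea of taking a minimum but use different building blocks. Let $h_i$ solve a Poisson equation for the $i$th walk, with a source that does not depend on $i$. Consider the sum, over all pairs of distinct particles, of the products of their $h$-values. The generator acts on this sum by the exact formula \eqref{e_Lq}, which needs no symmetry. For a suitable source, the singular terms in that formula have a favorable sign as soon as $\alpha\ge1$. From this we deduce that nearly empty sites remain nearly empty. For one species, the related fact that the diffusive limit is absorbed by the faces of the simplex is studied in \cite{BJL,BCL}.

With several species, we must also show that their proportions equilibrate quickly at each crowded site. Queueing theory calls this state space collapse, and Bramson \cite{Br1,Br2} proved it for processor sharing networks through fluid limits. We derive the version needed here from a Hardy inequality.

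The set $S$ is fixed throughout; for a growing lattice we refer to \cite{AGL}. Apart from textbook facts, the only result used without proof is \cite[Theorem 2.3]{LMS2}, which is stated in Section \ref{sec_res}.

\section{Model}\label{sec_model}

This section lists the assumptions and the basic identities for \eqref{e_gen}.

\subsubsection*{Underlying random walks}
Let $L_if(z)=\sum_{z'}r_i(z,z')[f(z')-f(z)]$. We assume that $L_i$ is irreducible, and we normalize its invariant measure $m_i$ by $\max_zm_i(z)=1$. As in \cite{KL}, we assume that
\[
\Ss:=\{x\in S:m_i(x)=1\text{ for all }i\}
\]
has at least two elements. There are $N_i$ particles of species $i$, with $\sum_iN_i=N$ and
\[
\rho_i^N:=N_i/N\longrightarrow\rho_i>0\;.
\]
We denote the state space by $\Omega_N$ and the process by $\eta(\cdot)$. Its law when started from $\eta$ is $\PP_\eta$, and $\tau_{\mathcal A}$ is the hitting time of a set $\mathcal A$.

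\begin{notation}
The letters $c,C$ denote positive constants that may change from line to line. They never depend on $N$, on the configuration, or on the scale $n$ introduced below. We always take $N$ large, and we set $0/0=0$. For $f:S\to\RR$ we write $\osc f=\max f-\min f$.
\end{notation}

Since $m_i$ is invariant and $L_i$ is irreducible,
\begin{equation}\label{e_osc}
\langle f,-L_if\rangle_{m_i}\ge c\,(\osc f)^2\;,\qquad|\langle f',L_if\rangle_{m_i}|\le C\,\osc f'\,\osc f\;.
\end{equation}

\subsubsection*{Jump rate and time scale}
We assume that $g(0)=0$, that $g(n)>0$ for $n\ge1$, and that
\begin{equation}\label{e_g}
\lim_{n\to\infty}n\,[g(n)-1]=\alpha\in[1,\infty)\;.
\end{equation}
Let $a(0)=1$ and $a(n)=g(1)\cdots g(n)$. By \eqref{e_g}, $a(\lfloor tN\rfloor)/a(N)\to t^\alpha$ uniformly on compact subsets of $(0,1]$. Define
\[
\Gamma_t:=\sum_{0\le j\le t}\frac1{a(j)}\;,\qquad\theta_N:=N\,a(N)\,\Gamma_N\;,\qquad\pi_N:=\frac{N^2}{\theta_N}\;.
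\]
For fixed $\delta\in(0,1)$, a Riemann sum gives
\begin{equation}\label{e_Gamma}
\frac{\Gamma_N-\Gamma_{\delta N}}{\Gamma_N}=[1+o(1)]\,\pi_N\int_\delta^1t^{-\alpha}\,dt\;.
\end{equation}
The left-hand side is at most one, and the integral diverges as $\delta\to0$. Hence $\pi_N\to0$, and then $\Gamma_{\delta N}/\Gamma_N\to1$. Note also that $\pi_N\ge N^{-C}$.

\subsubsection*{Invariant measure and Dirichlet form}
For a configuration with any number of particles, put
\[
W(\eta):=\prod_{z\in S}\Big[\frac{\eta_z!}{a(\eta_z)}\prod_{i=1}^k\frac{m_i(z)^{\eta_z^i}}{\eta^i_z!}\Big]\;,\qquad\mu(\eta):=\frac{W(\eta)}{Z_N}\;,\qquad Z_N:=\sum_{\eta\in\Omega_N}W(\eta)\;.
\]
We write $\mu(F)$ and $\langle\cdot,\cdot\rangle_\mu$ for the integral and the inner product over $\Omega_N$. Let $\Omega_N^i$ be the set of configurations in which one particle of species $i$ is missing. For $\zeta\in\Omega_N^i$ and $F:\Omega_N\to\RR$, define a function on $S$ by $F_\zeta(z)=F(\zeta+e^i_z)$. A sum $\sum_\zeta$ with no indicated range runs over all $i$ and all $\zeta\in\Omega^i_N$.

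Let $g^i_z(\eta)=g(\eta_z)\eta^i_z/\eta_z$. Then $W(\zeta+e^i_z)\,g^i_z(\zeta+e^i_z)=m_i(z)W(\zeta)$, and therefore
\begin{align}
\sum_{\zeta\in\Omega^i_N}\mu(\zeta)F_\zeta(z)&=\frac{\mu(g^i_zF)}{m_i(z)}\;,\label{e_add}\\
\langle G,-\LL F\rangle_\mu&=\sum_\zeta\mu(\zeta)\,\langle G_\zeta,-L_iF_\zeta\rangle_{m_i}\;.\label{e_bil}
\end{align}
Taking $G=1$ shows that $\mu$ is invariant. By \eqref{e_osc}, the Dirichlet form $\DD(F):=\langle F,-\LL F\rangle_\mu$ satisfies
\begin{equation}\label{e_dir}
\sum_\zeta\mu(\zeta)(\osc F_\zeta)^2\le C\,\DD(F)\;,\qquad\langle G,\LL F\rangle_\mu^2\le C\,\DD(G)\,\DD(F)\;.
\end{equation}
The second bound is the sector condition, which was also used in \cite{Lan,Seo}.

\section{Main Results}\label{sec_main}

\subsection{Metastable valleys and invariant measure}
For $x\in\Ss$, let $\xi^x$ be the configuration with all particles at $x$, and let $\Xi=\{\xi^x:x\in\Ss\}$. For $n\ge0$, define
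\[
\VV^x(n):=\{\eta\in\Omega_N:N-\eta_x\le n\}\;.
\]
Fix a sequence $\ell_N$ such that
\begin{equation}\label{e_ell}
\ell_N\to\infty\;,\qquad\ell_N/N\to0\;,\qquad\Gamma_{\ell_N}/\Gamma_N\to1\;.
\end{equation}
Such sequences exist because $\Gamma_{\delta N}/\Gamma_N\to1$ for each $\delta$. The \emph{valleys} are the sets $\VV_N^x:=\VV^x(\ell_N)$. We write $\VV_N=\bigcup_{x\in\Ss}\VV^x_N$ and $\Delta_N=\Omega_N\setminus\VV_N$. The next fact is known for power weights \cite{BL2,LMS1,KL} and is proved in Section \ref{sec_stat}.

\begin{prop}\label{p_mass}
For every $x\in\Ss$, we have $\mu(\VV^x_N)\to1/|\Ss|$.
\end{prop}

\subsection{Limiting Markov chain}
For distinct $x,y\in\Ss$, let $h_i^{x,y}$ be the function that equals $0$ at $x$, equals $1$ at $y$, and is $L_i$-harmonic elsewhere. Define $h_i^{*,x,y}$ in the same way for the adjoint $L_i^*$ of $L_i$ in $L^2(m_i)$. The capacity is $\capa_i(x,y)=\langle h_i^{x,y},-L_ih_i^{x,y}\rangle_{m_i}$. We have
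\begin{equation}\label{e_cap}
-L_ih_i^{x,y}=-L_i^*h_i^{*,x,y}=\capa_i(x,y)\,(\mathbf 1_y-\mathbf 1_x)\;.
\end{equation}
Indeed, the first two functions are supported on $\{x,y\}$ and have $m_i$-mean zero, and their values at $y$ both equal $\langle h_i^{*,x,y},-L_ih_i^{x,y}\rangle_{m_i}$. Put
\[
\capa(x,y):=\Big[\sum_{i=1}^k\frac{\rho_i}{\capa_i(x,y)}\Big]^{-1}\;,\qquad I_\alpha:=\int_0^1t^\alpha(1-t)^\alpha\,dt\;.
\]
These capacities are symmetric in $x$ and $y$. Let $\mathbf y(\cdot)$ be the Markov chain on $\Ss$ with generator
\[
(\Ly\mathbf f)(x)=\frac1{I_\alpha}\sum_{y\in\Ss\setminus\{x\}}\capa(x,y)\,[\mathbf f(y)-\mathbf f(x)]\;.
\]

\subsection{Local metastability}
The first theorem is the basis of the others.

\begin{thm}\label{t_loc}
There exist $c_0\in(0,1]$ and $C>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item For $x\in\Ss$, $1\le n\le n'\le N/3$ and $\eta\in\VV^x(n)$,
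\[
\PP_\eta\big[\tau_{\Omega_N\setminus\VV^x(n')}<\tau_{\xi^x}\big]\le C\,(n/n')^{c_0}\;.
\]
\item For every $\eta\in\Omega_N$, we have $\EE_\eta[\tau_\Xi]\le CN^2$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sec_col} and \ref{sec_loc}. We have not tried to optimize $c_0$.

\subsection{Convergence of the order process}
Let $T_N(t)=\int_0^t\mathbf 1\{\eta(\theta_Ns)\in\VV_N\}\,ds$ and $S_N(t)=\sup\{s:T_N(s)\le t\}$. The \emph{order process} $\mathbf y_N(t)$ is the index $x$ of the valley that contains $\eta(\theta_NS_N(t))$.

\begin{thm}\label{t_main}
Let $x\in\Ss$ and $\eta_N\in\VV^x_N$. Under $\PP_{\eta_N}$, the process $\mathbf y_N(\cdot)$ converges in law, in the Skorokhod topology, to $\mathbf y(\cdot)$ started from $x$. Moreover, for every $t>0$,
\[
\lim_{N\to\infty}\,\max_{\eta\in\VV_N}\EE_\eta\Big[\int_0^t\mathbf 1_{\Delta_N}(\eta(\theta_Ns))\,ds\Big]=0\;.
\]
\end{thm}

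\begin{rem}
For the critical weights $a(n)=\max\{n,1\}$ of \cite{LMS1,KL}, and for the rate $g(n)=1+1/n$, we have $\theta_N\sim N^2\log N$. The limiting jump rate is $6\capa(x,y)$, and the last condition in \eqref{e_ell} reads $\log\ell_N/\log N\to1$. With $k=2$, Theorem \ref{t_loc}(1) and Theorem \ref{t_main} are the three assertions of the main theorem of \cite{KL} at $\alpha=1$. For one species jumping clockwise on a ring with $r(z,z+1)=1$, the condensate jumps to each other site at rate $6$.
\end{rem}

\subsection{Mean transition times and low-lying spectrum}

\begin{thm}\label{t_EK}
\begin{enumerate}
\item Let $\emptyset\ne A\subset\Ss$, and let $\mathbf t(x)$ be the mean hitting time of $A$ for $\mathbf y(\cdot)$ started from $x$. For $x\in\Ss\setminus A$, uniformly in $\eta\in\VV^x_N$,
\[
\EE_\eta\big[\tau_{\bigcup_{y\in A}\VV^y_N}\big]=[1+o(1)]\,\mathbf t(x)\,\theta_N\;.
\]
\item List the eigenvalues of $-\theta_N\LL$, with algebraic multiplicity, by increasing real part. The first $|\Ss|$ of them converge to the eigenvalues of $-\Ly$, and the real part of the next one tends to infinity.
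\end{enumerate}
\end{thm}

\section{Proofs via the Resolvent Approach}\label{sec_res}

In this section we derive Theorems \ref{t_main} and \ref{t_EK} from Theorem \ref{t_loc} and an estimate on the resolvent.

\subsection{Resolvent estimate}
For $\mathbf f:\Ss\to\RR$ and $G:\Omega_N\to\RR$, define
\[
(\sH\mathbf f)(\eta):=\sum_{x\in\Ss}\mathbf f(x)\,\PP_\eta[\eta(\tau_\Xi)=\xi^x]\;,\qquad(\sP G)(x):=\mu(G\mid\VV_N^x)\;.
\]
Both maps are contractions in the supremum norm. Theorem \ref{t_loc}(1) with $n'=N/3$ gives
\begin{equation}\label{e_H}
|(\sH\mathbf f)(\eta)-\mathbf f(x)|\le C\,(n/N)^{c_0}\,\|\mathbf f\|_\infty\quad\text{for }n\ge1\text{ and }\eta\in\VV^x(n)\;.
\end{equation}
In particular, $\sP\sH$ converges to the identity.

\begin{thm}\label{t_res}
For every $\lambda>0$,
\[
\lim_{N\to\infty}\,\sup_{\|G\|_\infty\le1}\big\|(\lambda-\theta_N\LL)^{-1}G-\sH(\lambda-\Ly)^{-1}\sP G\big\|_\infty=0\;.
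\]
\end{thm}

\subsection{Proof of Theorem \ref{t_main}}
According to \cite[Theorem 2.3]{LMS2}, the two assertions of Theorem \ref{t_main} together are equivalent to the following condition. For every $\lambda>0$ and $\mathbf g:\Ss\to\RR$, the solution $F$ of
\[
(\lambda-\theta_N\LL)F=\sum_{x\in\Ss}\mathbf g(x)\mathbf 1_{\VV^x_N}
\]
converges uniformly on each $\VV^x_N$ to $[(\lambda-\Ly)^{-1}\mathbf g](x)$. The map $\sP$ sends the right-hand side to $\mathbf g$. Hence the condition follows from Theorem \ref{t_res} and \eqref{e_H}.\qed

\subsection{Proof of Theorem \ref{t_EK}}
(1) We have $\mathbf t=0$ on $A$ and $\Ly\mathbf t=-1$ off $A$. Let $F=(1-\theta_N\LL)^{-1}\sH(\mathbf t-\Ly\mathbf t)$. By Theorem \ref{t_res}, uniformly on $\Omega_N$, we have $F=\sH\mathbf t+o(1)$ and hence $\theta_N\LL F=\sH\Ly\mathbf t+o(1)$. Thus
\[
|\theta_N\LL F+1|\le C\,\sH\mathbf 1_A+o(1)\;.
\]
Let $\tau$ be the hitting time of $\{\xi^y:y\in A\}$ and let $\epsilon=\pi_N^{1/2}$. By Theorem \ref{t_loc}(2),
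\[
(\sH\mathbf 1_A)(\eta)=\PP_\eta[\tau=\tau_\Xi]\le\PP_\eta[\tau\le\epsilon\theta_N]+C\epsilon\;.
\]
By the Markov property,
\[
\EE_\eta\int_0^\tau\PP_{\eta(s)}[\tau\le\epsilon\theta_N]\,ds=\EE_\eta\int_0^\infty\mathbf 1\{s<\tau\le s+\epsilon\theta_N\}\,ds\le\epsilon\theta_N\;.
\]
Dynkin's formula for $F$ at time $\tau$ now gives $\EE_\eta[\tau]=\theta_N[(\sH\mathbf t)(\eta)+o(1)]$, uniformly in $\eta$. By \eqref{e_H}, this is $\theta_N[\mathbf t(x)+o(1)]$ on $\VV^x_N$, and it is $o(\theta_N)$ on $\bigcup_{y\in A}\VV^y_N$. The strong Markov property at the hitting time of the latter set finishes the proof.

(2) Put $\mathbf R=(1-\Ly)^{-1}$, $\sP'=(\sP\sH)^{-1}\sP$ and $K=\sH\mathbf R\sP'$. Since $\sP'\sH$ is the identity, the nonzero eigenvalues of $K$ are those of $\mathbf R$, with multiplicity, and
\[
(s-K)^{-1}=\sH(s-\mathbf R)^{-1}\sP'+s^{-1}(1-\sH\sP')\;.
\]
Surround $0$ and the eigenvalues of $\mathbf R$ by small disjoint discs. Outside the discs, $(s-K)^{-1}$ is bounded uniformly in $s$ and $N$. By Theorem \ref{t_res}, $(1-\theta_N\LL)^{-1}-K$ tends to zero in norm. For large $N$, no operator on the segment between $K$ and $(1-\theta_N\LL)^{-1}$ has spectrum outside the discs. These two operators therefore have the same number of eigenvalues in each disc. It follows that $|\Ss|$ eigenvalues of $-\theta_N\LL$ converge to those of $-\Ly$, and that the others diverge in modulus. Finally, the sector condition \eqref{e_dir} gives $|\mathrm{Im}\,s|\le C\,\mathrm{Re}\,s$ for every eigenvalue $s$ of $-\theta_N\LL$.\qed

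\section{Analysis of the Resolvent Equation}\label{sec_ana}

Here we reduce Theorem \ref{t_res} to the construction of a test function. Section \ref{sec_stat} does not use Theorem \ref{t_loc}.

\subsection{Estimates on the invariant measure}\label{sec_stat}
Define the \emph{imbalance} of a configuration by
\[
B(\eta):=\sum_{z\in\Ss}\sum_{i=1}^k\frac{(\eta^i_z-\rho^N_i\eta_z)^2}{\eta_z}+\sum_{z\notin\Ss}\eta_z\;.
\]

\begin{lem}\label{l_stir}
For $x\in\Ss$, $n\ge2$ and $\eta\in\VV^x(n)$, we have $B(\eta)\le Cn$ and
\[
n^{-C}e^{-CB(\eta)}\le\frac{\mu(\eta)}{\mu(\xi^x)}\le n^Ce^{-cB(\eta)}\;.
\]
\end{lem}

\begin{proof}
The numbers $\eta^i_z-\rho_i^N\eta_z$, $z\in S$, sum to zero and are bounded by $\eta_z$ in absolute value. Hence $|\eta^i_x-\rho^N_i\eta_x|\le\min\{n,\eta_x\}$, and $B\le Cn$ follows. Next, write
\[
W(\eta)\prod_i(\rho_i^N)^{N_i}=\prod_z\frac{P_z}{a(\eta_z)}\;,\qquad P_z:=\eta_z!\prod_i\frac{[\rho^N_im_i(z)]^{\eta^i_z}}{\eta^i_z!}\;.
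\]
For $z\notin\Ss$ we have $\sum_i\rho^N_im_i(z)\le1-c$, so $e^{-C\eta_z}\le P_z\le e^{-c\eta_z}$. For $z\in\Ss$, Stirling's formula shows that $P_z$ is within constant factors of
\[
\Big[\frac{\eta_z+1}{\prod_i(\eta^i_z+1)}\Big]^{1/2}\exp\Big\{-\sum_i\eta^i_z\log\frac{\eta^i_z}{\rho^N_i\eta_z}\Big\}\;.
\]
By Pinsker's inequality and $\log t\le t-1$, the sum in the exponent is within constant factors of the contribution of $z$ to $B$. It vanishes for $\eta=\xi^x$. For $z\ne x$, the bracket and $a(\eta_z)$ lie in $[n^{-C},n^C]$. For $z=x$, so do their ratios to the values at $\xi^x$, because $0\le N_i-\eta^i_x\le n$ and $|\log g(j)|\le C/j$.
\end{proof}

For $\delta\in(0,1/2)$, let $\mathcal O_\delta=\Omega_N\setminus\bigcup_{x\in\Ss}\VV^x(\delta N)$. Let $\mathcal T$ be the set of $\eta$ such that $B(\eta)\le\sqrt N$ and $\eta_x+\eta_y\ge N-\ell_N$ for some distinct $x,y\in\Ss$.

\begin{lem}\label{l_tube}
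For fixed $\delta$, we have $\mu(\mathcal O_\delta)=O(\pi_N)$ and $\mu(\mathcal O_\delta\setminus\mathcal T)=o(\pi_N)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p_mass} and Lemma \ref{l_tube}]
Let $j=(j_z)_{z\in S}$ have sum $N$. The $\mu$-probability that $\eta_z=j_z$ for all $z$ is proportional to $\omega_N(j)/\prod_za(j_z)$. Here $\omega_N(j)$ is the mean of $\prod_{i,z}m_i(z)^{\eta^i_z}$ when the $N$ particles are split uniformly at random into groups of sizes $j_z$. It depends only on $j^\circ=(j_z)_{z\notin\Ss}$ and equals one when $j^\circ=0$. Keeping only the factors of one site $z\notin\Ss$ and using Maclaurin's inequality, we get $\omega_N(j)\le[\sum_i\rho_i^Nm_i(z)]^{j_z}$. Hence $\omega_N(j)\le e^{-c|j^\circ|}$.

For $x\in\Ss$, define a law $\mathbf P_x$ of $(j_z)_{z\ne x}$ as follows. The vector $j^\circ$ and the variables $j_y$, $y\in\Ss\setminus\{x\}$, are independent. Each $j_y$ has law $1/(a(\cdot)\Gamma_N)$ on $\{0,\dots,N\}$. The law of $j^\circ$ is proportional to $\omega_N/\prod_{z\notin\Ss}a(j_z)$ on $\{|j^\circ|\le N\}$, so it has exponential tails uniformly in $N$. Then
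\begin{equation}\label{e_marg}
\mu(\eta_z=j_z\text{ for all }z)=A_N\,\frac{a(N)}{a(j_x)}\,\mathbf P_x\big[(j_z)_{z\ne x}\big]\;,
\end{equation}
where $A_N$ depends neither on $x$ nor on $j$. By \eqref{e_Gamma} and \eqref{e_ell}, for $z\ne x$,
\begin{equation}\label{e_tails}
\mathbf P_x[j_z>\ell_N/|S|]=o(1)\;,\qquad\mathbf P_x[j_z>\delta N/|S|]=O(\pi_N)\;.
\end{equation}
It follows that $\mu(\VV^x_N)=[1+o(1)]A_N$. In particular, $A_N$ is bounded.

By Lemma \ref{l_stir} with $n=N$, we have $\mu(B>\sqrt N)=o(\pi_N)$. We may thus assume that $B\le\sqrt N$. Then some $x\in\Ss$ holds at least $N/|S|$ particles, and \eqref{e_marg} is at most $C\,\mathbf P_x[(j_z)_{z\neq x}]$. A configuration of $\Delta_N$ has more than $\ell_N/|S|$ particles at another site. Hence $\mu(\Delta_N)\to0$, which proves the proposition. A configuration of $\mathcal O_\delta$ has more than $\delta N/|S|$ particles at a site $y\neq x$, and necessarily $y\in\Ss$. If it is not in $\mathcal T$, it also has more than $\ell_N/|S|$ particles at a third site. The lemma follows from \eqref{e_tails} and independence.
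\end{proof}

\subsection{Energy estimate and flatness}
Until the end of Section \ref{sec_test}, we fix $\lambda>0$, on which the constants may depend, and we let $F$ solve
\begin{equation}\label{e_res}
(\lambda-\theta_N\LL)F=G\;,\qquad\|G\|_\infty\le1\;.
\end{equation}
All estimates are uniform in $G$. Put $\mathbf m(x)=F(\xi^x)$ for $x\in\Ss$.

\begin{prop}\label{p_flat}
We have $\|F\|_\infty\le C$, $\DD(F)\le C/\theta_N$ and $\|F-\sH\mathbf m\|_\infty\le C\pi_N$. Consequently,
\begin{equation}\label{e_flat}
|F(\eta)-\mathbf m(x)|\le C\,(n/N)^{c_0}+C\pi_N\quad\text{for }n\ge1\text{ and }\eta\in\VV^x(n)\;.
\end{equation}
\end{prop}

\begin{proof}
The first bound is the maximum principle. It implies $\|\LL F\|_\infty\le C/\theta_N$, which gives the second. The third follows from Dynkin's formula at time $\tau_\Xi$ and Theorem \ref{t_loc}(2). Combining it with \eqref{e_H} gives \eqref{e_flat}.
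\end{proof}

\subsection{Identification of $\mathbf m$ by a test function}

\begin{prop}\label{p_test}
Fix $\mathbf g:\Ss\to[0,1]$ and $\delta\in(0,1/10)$. There are functions $Q_N$ on $\Omega_N$, bounded uniformly in $N$, such that $Q_N=\mathbf g(x)$ on $\VV^x_N$ for all $x\in\Ss$ and
\[
\Big|\,\theta_N\langle Q_N,\LL F\rangle_\mu-\frac1{|\Ss|}\sum_{x\in\Ss}\mathbf g(x)(\Ly\mathbf m)(x)\Big|\le C\delta^{c_0}+o(1)\;.
\]
The constant $C$ does not depend on $\delta$.
\end{prop}

This proposition is proved in the next section.

\begin{proof}[Proof of Theorem \ref{t_res}]
Integrate \eqref{e_res} against $Q_N\,d\mu$, with $\mathbf g=\mathbf 1_x$. By Proposition \ref{p_mass} and \eqref{e_flat},
\[
\langle Q_N,F\rangle_\mu=\frac{\mathbf m(x)}{|\Ss|}+o(1)\;,\qquad\langle Q_N,G\rangle_\mu=\frac{(\sP G)(x)}{|\Ss|}+o(1)\;.
\]
Proposition \ref{p_test} then gives $\|(\lambda-\Ly)\mathbf m-\sP G\|_\infty\le C\delta^{c_0}+o(1)$. Since $\delta$ is arbitrary, $\mathbf m=(\lambda-\Ly)^{-1}\sP G+o(1)$. It remains to recall that $\|F-\sH\mathbf m\|_\infty\le C\pi_N$.
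\end{proof}

\section{Construction of the Test Function $Q_N$}\label{sec_test}

\subsection{Definition}
Order the set $\Ss$ arbitrarily. Regard $\eta/N$ as a point $v=(v^i_z)$ of $\RR^{S\times\{1,\dots,k\}}$, and let $v^x=\lim_N\xi^x/N$. For $x<y$, let $\Sigma_{x,y}$ be the segment from $v^x$ to $v^y$, and set
\[
t_{x,y}(v):=\sum_{i=1}^k\frac{\capa(x,y)}{\capa_i(x,y)}\sum_{z\in S}h_i^{*,x,y}(z)\,v^i_z\;.
\]
By the definition of $\capa(x,y)$, we have $t_{x,y}((1-t)v^x+tv^y)=t$. The weights are chosen so that the drift of $t_{x,y}$ under the adjoint dynamics depends only on $\eta_x$ and $\eta_y$.

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[2\delta,1-2\delta]$, equal to $0$ outside $[\delta,1-\delta]$, and monotone on the two remaining intervals. Put
\[
I:=\int_0^1\chi(s)s^\alpha(1-s)^\alpha\,ds=I_\alpha+O(\delta)\;,\qquad\Phi(t):=\frac1I\int_0^t\chi(s)\,|s(1-s)|^\alpha\,ds\;.
\]
Near $\Sigma_{x,y}$, define
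\[
Q(v):=\mathbf g(x)+[\mathbf g(y)-\mathbf g(x)]\,\Phi(t_{x,y}(v))\;.
\]
Two segments meet only at a common endpoint $v^x$, and near that point both formulas give the constant $\mathbf g(x)$. Hence $Q$ is well defined and smooth near the union of the segments. Multiplying by a cutoff that equals one near this union, we extend it to a smooth function of compact support. Set $Q_N(\eta)=Q(\eta/N)$. There is $\delta'\in(0,\delta/2)$ such that $Q_N=\mathbf g(x)$ on $\VV^x(2\delta'N)$ for all $x\in\Ss$ and all large $N$.

\subsection{Reduction to one-dimensional sums}
For $x<y$ and $\zeta\in\Omega^i_N$, define
\[
J_{x,y}(\zeta):=\mathbf 1\Big\{\sum_{z\ne x,y}\zeta_z\le\ell_N\Big\}\,\chi\Big(\frac{\zeta_y}N\Big)\,\frac{a(\zeta_x)\,a(\zeta_y)}{N\,a(N)^2}\,[F_\zeta(y)-F_\zeta(x)]\;,
\]
and let $J=I^{-1}\sum_{x<y}\capa(x,y)[\mathbf g(y)-\mathbf g(x)]J_{x,y}$.

\begin{lem}\label{l_red}
We have $\theta_N\langle Q_N,-\LL F\rangle_\mu=\theta_N\sum_\zeta\mu(\zeta)J(\zeta)+o(1)$.
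\end{lem}

\begin{proof}
Constants in this proof may depend on $\delta$. By \eqref{e_osc},
\[
\big|\langle(Q_N)_\zeta,-L_iF_\zeta\rangle_{m_i}-J(\zeta)\big|\le\frac{e(\zeta)}N\,\osc F_\zeta
\]
with $0\le e(\zeta)\le C$. Fix $x_0\in\Ss$ and write $\hat\zeta=\zeta+e^i_{x_0}$. If $\hat\zeta\notin\mathcal O_{\delta'}$, both terms on the left vanish, so we take $e(\zeta)=0$.

Suppose that $\hat\zeta\in\mathcal O_{\delta'}\cap\mathcal T$, and let $x<y$ be the pair in the definition of $\mathcal T$. No other pair contributes to $J(\zeta)$. The point $\zeta/N$ is within $o(1)$ of $\Sigma_{x,y}$, and $t_{x,y}(\zeta/N)=\zeta_y/N+o(1)$. By Taylor's formula,
\[
(Q_N)_\zeta(z)=Q(\zeta/N)+\frac{\mathbf g(y)-\mathbf g(x)}N\,\Phi'\Big(\frac{\zeta_y}N\Big)\frac{\capa(x,y)}{\capa_i(x,y)}\,h_i^{*,x,y}(z)+\frac{o(1)}N\;.
\]
By \eqref{e_cap}, $\langle h_i^{*,x,y},-L_iF_\zeta\rangle_{m_i}=\capa_i(x,y)[F_\zeta(y)-F_\zeta(x)]$. Moreover,
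\[
I\,\Phi'(\zeta_y/N)=\chi(\zeta_y/N)\,a(\zeta_x)a(\zeta_y)/a(N)^2+o(1)\;.
\]
Hence we can take $e(\zeta)=o(1)$ uniformly for such $\zeta$.

By \eqref{e_add}, $\sum_\zeta\mu(\zeta)\mathbf 1\{\hat\zeta\in\mathcal A\}\le C\mu(\mathcal A)$ for every $\mathcal A\subset\Omega_N$. Lemma \ref{l_tube} therefore gives $\sum_\zeta\mu(\zeta)e(\zeta)^2=o(\pi_N)$. By \eqref{e_bil}, \eqref{e_dir} and the Cauchy--Schwarz inequality, the error in the lemma is at most
\[
C\,\frac{\theta_N}N\,\DD(F)^{1/2}\,o(\pi_N^{1/2})\;.
\]
This is $o(1)$ by Proposition \ref{p_flat}.
\end{proof}

\begin{lem}\label{l_tel}
For $x<y$, with an $O$-term whose constant does not depend on $\delta$,
\[
\theta_N\sum_\zeta\mu(\zeta)J_{x,y}(\zeta)=\frac{\mathbf m(y)-\mathbf m(x)}{|\Ss|}+O(\delta^{c_0})+o(1)\;.
\]
\end{lem}

\begin{proof}
Let $\sigma$ be a configuration on $S\setminus\{x,y\}$ with at most $\ell_N$ particles. Let $N_i'$ be the number of particles of species $i$ not in $\sigma$, and let $N'=\sum_iN_i'$. Denote by $\mathcal A_{\sigma,j}$ the set of $\eta\in\Omega_N$ that agree with $\sigma$ off $\{x,y\}$ and have $\eta_y=j$. By Vandermonde's identity,
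\[
\mu(\mathcal A_{\sigma,j})=\frac{M(\sigma)}{a(j)\,a(N'-j)}\;,\qquad M(\sigma):=\frac{W(\sigma)}{Z_N}\,\frac{N'!}{\prod_iN'_i!}\;.
\]
The union of these sets over $\sigma$ and $j\le\ell_N$ lies between $\VV^x(\ell_N)$ and $\VV^x(2\ell_N)$. Proposition \ref{p_mass} thus yields
\begin{equation}\label{e_M}
\frac{\Gamma_N}{a(N)}\sum_\sigma M(\sigma)\longrightarrow\frac1{|\Ss|}\;.
\end{equation}
Let $\overline F_\sigma(j)=\mu(F\mid\mathcal A_{\sigma,j})$. By \eqref{e_add}, the sum of $\mu(\zeta)[F_\zeta(y)-F_\zeta(x)]$ over all $\zeta$ that agree with $\sigma$ and have $\zeta_y=j$ equals
\[
g(j+1)\,\mu(F\mathbf 1_{\mathcal A_{\sigma,j+1}})-g(N'-j)\,\mu(F\mathbf 1_{\mathcal A_{\sigma,j}})=\frac{M(\sigma)\,[\overline F_\sigma(j+1)-\overline F_\sigma(j)]}{a(j)\,a(N'-1-j)}\;.
\]
The denominator is $a(\zeta_y)a(\zeta_x)$. Therefore
\[
\theta_N\sum_\zeta\mu(\zeta)J_{x,y}(\zeta)=\frac{\Gamma_N}{a(N)}\sum_\sigma M(\sigma)\sum_j\chi(j/N)\,[\overline F_\sigma(j+1)-\overline F_\sigma(j)]\;.
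\]
After a summation by parts, the inner sum is an average of values of $F$ on $\VV^y(3\delta N)$ minus an average of values of $F$ on $\VV^x(3\delta N)$. We conclude by \eqref{e_flat} and \eqref{e_M}.
\end{proof}

Proposition \ref{p_test} follows from Lemmas \ref{l_red} and \ref{l_tel} and the symmetry of $\capa(x,y)$. It remains to prove Theorem \ref{t_loc}.

\section{Equilibration of the Species}\label{sec_col}

\begin{notation}
In this section and the next, $x\in\Ss$ is a base point and $n\le N$ is a scale. The symbol $o(1)$ refers to the limit $n\to\infty$, uniformly in $N\ge n$ and in the configurations under consideration.
\end{notation}

Our goal is to show that the imbalance relaxes quickly, and that the condensate loses few particles in the meantime.

\begin{prop}\label{p_col}
There exists $C_0\ge1$ such that, from any $\eta\in\VV^x(n)$, with probability $1-o(1)$, the process reaches $\{B\le\sqrt n\}$ before time $n^2$ and before leaving $\VV^x(C_0n)$.
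\end{prop}

A small imbalance is unlikely to grow again. Indeed, stationarity gives $\PP_\eta[\eta(s)=\eta']\le\mu(\eta')/\mu(\eta)$. The total jump rate is bounded, so a visit to a set by time $t$ produces a mean occupation time of at least $c$ in $[0,t+1]$. Since $|\VV^x(n')|\le(n')^C$, Lemma \ref{l_stir} gives, for $n'\ge2$, $t\ge1$ and $\eta\in\VV^x(n')$,
\begin{equation}\label{e_stay}
\PP_\eta\big[\tau_{\VV^x(n')\cap\{B\ge b\}}\le t\big]\le t\,(n')^C\,e^{CB(\eta)-cb}\;.
\end{equation}

\subsection{Workloads}\label{sec_work}
A \emph{charge} is a function $\psi:S\to\RR$ that vanishes off $\Ss$ and has sum zero. It has $m_i$-mean zero for every $i$. Hence there is a unique $h_i$ with
\[
-L_ih_i=\psi\;,\qquad h_i(x)=0\;.
\]
Borrowing a term from queueing theory, we define the \emph{workload} of $\psi$ as
\[
w(\eta):=\sum_{z\in S}w_z(\eta)\;,\qquad w_z(\eta):=\sum_{i=1}^kh_i(z)\,\eta_z^i\;.
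\]
Since the charge does not depend on the species,
\begin{equation}\label{e_Lw}
\LL w=-\sum_z\psi(z)\,g(\eta_z)\;.
\end{equation}
Let $\Lambda(\eta)=\sum_{i,z,z'}g^i_z(\eta)r_i(z,z')[h_i(z')-h_i(z)]^2$. This function is bounded. If $\psi(z)\ne0$, then $\sum_{z'}r_i(z,z')[h_i(z')-h_i(z)]^2>0$ for every $i$. Thus
\begin{equation}\label{e_Lam}
c\le\Lambda(\eta)\le C\quad\text{if some site in the support of $\psi$ is occupied.}
\end{equation}
For $y\in\Ss\setminus\{x\}$, let $w^y$ be the workload of $\mathbf 1_y-\mathbf 1_x$. In this case $h_i=h_i^{x,y}/\capa_i(x,y)\ge0$, so
\begin{equation}\label{e_wy}
c\,\eta_y\le w^y\le C\,(N-\eta_x)\;,\qquad\LL w^y=g(\eta_x)-g(\eta_y)\;.
\end{equation}

\subsection{A Hardy inequality}

\begin{lem}\label{l_hardy}
If $n'\ge1$ and $f$ vanishes off $\VV^x(n')$, then $\mu(Bf^2)\le C\,[\,n'\DD(f)+\mu(f^2)\,]$.
\end{lem}

\begin{proof}
Call a function \emph{admissible} if it satisfies this inequality in place of $B$. For a species $i$, sites $z\ne y$ and a function $\varphi$ of the configuration, \eqref{e_add} gives
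\begin{equation}\label{e_ibp}
\sum_{\zeta\in\Omega^i_N}\mu(\zeta)\varphi(\zeta)[f_\zeta(z)^2-f_\zeta(y)^2]=\mu\Big(f^2\Big[\frac{\varphi(\eta-e^i_z)\,g^i_z}{m_i(z)}-\frac{\varphi(\eta-e^i_y)\,g^i_y}{m_i(y)}\Big]\Big)\;.
\end{equation}
By \eqref{e_dir}, the left-hand side is at most
\begin{equation}\label{e_cs}
C\,\DD(f)^{1/2}\Big(\sum_{\zeta\in\Omega^i_N}\mu(\zeta)\varphi(\zeta)^2[f_\zeta(z)^2+f_\zeta(y)^2]\Big)^{1/2}\;.
\end{equation}

\smallskip\noindent\textbf{Proportions of the species.}
Put $p^i_z=\eta^i_z/(\eta_zm_i(z))$, and take
\[
\varphi=\frac{\eta_z\eta_y}N\,(p^i_z-p^i_y)\;,\qquad V=\frac{\eta_z\eta_y}N\,(p^i_z-p^i_y)^2\;.
\]
Since $N\varphi$ is a quadratic polynomial, removing a particle changes $\varphi$ by $O(1)$. Also, $|\varphi|\le C\min\{\eta_z,\eta_y\}$, and $g^i_z/m_i(z)=p^i_z+O(1/\eta_z)$ when $\eta_z\ge1$. Hence the bracket in \eqref{e_ibp} is $V+O(1)$. On $\VV^x(n')$ we have $\varphi^2\le n'V$, because one of $z,y$ differs from $x$. Using \eqref{e_add} in \eqref{e_cs}, we obtain
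\[
\mu(Vf^2)\le C\mu(f^2)+C\,\DD(f)^{1/2}\,[\,n'\mu(Vf^2)+\mu(f^2)\,]^{1/2}\;.
\]
Thus $V$ is admissible. Summing over $i$, $z$ and $y$ shows that
\[
V_1:=\sum_{i,z}\eta_z\,(p^i_z-\bar p^i)^2\;,\quad\text{where }\bar p^i:=\frac1N\sum_z\eta_zp^i_z\;,
\]
is admissible. Since $0\le\bar p^i-\rho^N_i\le CN^{-1}\sum_{z\notin\Ss}\eta_z$, we have $B\le C[V_1+\sum_{z\notin\Ss}\eta_z]$.

\smallskip\noindent\textbf{Sites outside $\Ss$.}
It remains to show that $\eta_z$ is admissible for $z\notin\Ss$. Choose $l$ with $m_l(z)<1$. If $\eta_z\ge1$, then $\sum_im_i(z)p^i_z=1$, so
\[
\sum_ip^i_z-1\ge[1-m_l(z)]\,p^l_z\ge[1-m_l(z)]\,(\rho^N_l-|p^l_z-\bar p^l|)\;.
\]
Hence there is $\epsilon>0$ such that $\eta_z(\sum_ip^i_z-1)\ge2\epsilon\eta_z-CV_1$. Choose $K$ such that $g(j)\le1+\epsilon$ for $j>K$, and put $b(j)=a(\min\{j,K\})$. Then $b(j-1)g(j)\le(1+\epsilon)b(j)$ for all $j\ge1$. Take $y=x$ and $\varphi=\eta_z\,b(\eta_x)$, and sum \eqref{e_ibp} over $i$. The sum of the brackets is at least
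\[
b(\eta_x)\Big[\eta_z\Big(\sum_ip^i_z-1-\epsilon\Big)-C\Big]\ge c\,\eta_z-CV_1-C\;.
\]
Since $\eta_z^2\le n'\eta_z$ on $\VV^x(n')$, \eqref{e_cs} gives
\[
\mu(\eta_zf^2)\le C\mu((V_1+1)f^2)+C\,[\,n'\DD(f)\,\mu(\eta_zf^2)\,]^{1/2}\;.
\]
Thus $\eta_z$ is admissible.
\end{proof}

\subsection{Proof of Proposition \ref{p_col}}
We use the standard Feynman--Kac bound. Let $\varsigma$ be the exit time of a set $\mathcal A\ni\eta$, and let $U:\Omega_N\to\RR$. Then
\begin{equation}\label{e_FK}
\EE_\eta\Big[e^{\int_0^tU(\eta(s))ds}\,\mathbf 1\{t<\varsigma\}\Big]\le\Big[\frac{\mu(\mathcal A)}{\mu(\eta)}\Big]^{1/2}\exp\Big\{t\,\sup_f\,[\mu(Uf^2)-\DD(f)]\Big\}\;,
\end{equation}
where the supremum is over $f$ vanishing off $\mathcal A$ with $\mu(f^2)=1$. To see this, call the left-hand side $f_t(\eta)$ and note that $\frac d{dt}\mu(f_t^2)=2[\mu(Uf_t^2)-\DD(f_t)]$.

Let $n'=C_0n$, with $C_0$ to be chosen. The constants below do not depend on $C_0$, provided that $n$ is large in terms of $C_0$. Let $b\ge\sqrt n$. A \emph{phase of level $b$} starts from a configuration $\eta\in\VV^x(n')$ with $B(\eta)\le2b$ and ends at the exit time of $\mathcal A=\VV^x(n')\cap\{B>b\}$, which may be zero. By Lemma \ref{l_stir}, the prefactor in \eqref{e_FK} is at most $e^{Cb}$.

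By Lemma \ref{l_hardy}, $\DD(f)\ge cb/n'$ for the functions $f$ in \eqref{e_FK}. Taking $U=0$, we see that the phase lasts at most $Cn'$, except with probability $e^{-b}$.

Next, let $y\in\Ss\setminus\{x\}$. By \eqref{e_wy}, \eqref{e_add} and \eqref{e_dir},
\[
\mu(f^2\LL w^y)=\sum_\zeta\mu(\zeta)[f_\zeta(x)^2-f_\zeta(y)^2]\le C\,\DD(f)^{1/2}\;.
\]
For $U=(b/n')^{1/2}\LL w^y$, the supremum in \eqref{e_FK} is therefore at most $Cb/n'$. Apply Markov's inequality at the integer times $t\le Cn'$, and recall that $\LL w^y$ is bounded. Except with probability $Cn'e^{-b}$, we get $\int_0^t\LL w^y(\eta(s))\,ds\le C\sqrt{bn'}$ throughout the phase.

Now start from $\eta\in\VV^x(n)$, so that $B(\eta)\le Cn$. Run phases of levels $2^J\sqrt n,\dots,2\sqrt n,\sqrt n$, where $2^J\sqrt n$ is of order $n$, and stop if the process leaves $\VV^x(n')$. The procedure ends at the exit time $\varsigma$ of $\VV^x(n')\cap\{B>\sqrt n\}$. With probability $1-o(1)$, we have $\varsigma\le Cn'\log n<n^2$, and the following three bounds hold at all times $t<\varsigma$.
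\begin{itemize}
\item The integral $\int_0^t\LL w^y(\eta(s))\,ds$ is at most $C\sqrt{nn'}$ for every $y$, by summing over the phases.
\item The martingale part of each $w^y(\eta(t))$ is at most $n$, by Doob's inequality and $\Lambda\le C$.
\item The imbalance is at most $Cn$, by \eqref{e_stay}.
\end{itemize}
By \eqref{e_wy} and the definition of $B$, these bounds imply $N-\eta_x(t)\le C\sqrt{nn'}$ for $t<\varsigma$. If $C_0$ is large, this is at most $n'-1$. Then $\eta(\varsigma)\in\VV^x(n')$, and so $B(\eta(\varsigma))\le\sqrt n$.\qed

\section{Proof of Theorem \ref{t_loc}}\label{sec_loc}

In view of the previous section, we can work on the set
\[
\GG_n:=\VV^x(n)\cap\{B\le n^{2/3}\}\;.
\]
Write $u_z=\eta_z/n$. For $x\in R\subset\Ss$, put
\[
\umin_R:=\min_{z\in R}u_z\;,\qquad\umax_R:=\max_{z\in\Ss\setminus R}u_z\;,
\]
with $\umax_{\Ss}=0$. The set $R$ should be thought of as the set of crowded sites. The next proposition provides a barrier that keeps the other sites nearly empty.

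\begin{prop}\label{p_bar}
Let $x\in R\subset\Ss$ and $\beta,\gamma,\epsilon>0$. There exists $\kappa\in(0,\gamma)$ such that, for all large $n$ and all $N\ge n$, some function $E:\Omega_N\to[0,1]$ has the following properties at every $\eta\in\GG_n$.
\begin{enumerate}
\item If $\umax_R\le\kappa$, then $E(\eta)=0$.
\item If $\umax_R\ge\gamma$, then $E(\eta)=1$.
\item If $\umin_R\ge\beta$, then $n^2(\LL E)(\eta)\le\epsilon$.
\end{enumerate}
\end{prop}

We first deduce Theorem \ref{t_loc} from this proposition, which is then proved in Sections \ref{sec_pair} and \ref{sec_bar}.

\subsection{Emptying the sites one by one}

\begin{lem}\label{l_desc}
There exists $C_1>0$ with the following property. For every $\kappa\in(0,1/2)$ there is $T>0$ such that the statements below hold for large $n$ and every starting point $\eta\in\VV^x(n)$ with $B(\eta)\le\sqrt n$.
\begin{enumerate}
\item If $n=N$, the process reaches $\bigcup_{y\in\Ss}\VV^y(\kappa N)$ by time $TN^2$ with probability at least $7/8$.
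\item If $n\le N/3$, the process reaches $\VV^x(\kappa n)$ by time $Tn^2$, and before leaving $\VV^x(n)$, with probability at least $7/8-C_1(N-\eta_x)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in R\subset\Ss$ with $|R|\ge2$, and let $\beta>0$. Denote by $\varsigma$ the exit time of
\[
\mathcal A(R,\beta):=\GG_n\cap\{\umin_R\ge\beta,\ \umax_R<\beta\}\;.
\]
Take $y\in R\setminus\{x\}$. On this set $|\LL w^y|\le C/(\beta n)$, by \eqref{e_wy} and \eqref{e_g}. For a large constant $M=M(\beta)$, Taylor's formula and \eqref{e_Lam} give
\[
n^2\LL e^{Mw^y/n}\ge e^{Mw^y/n}\,[\,cM^2-CM/\beta-o(1)\,]\ge1\;.
\]
Since $0\le w^y\le Cn$ up to time $\varsigma$, the mean of $\varsigma$ is at most $C_\beta n^2$. Apply Proposition \ref{p_bar} with $\gamma=\beta$ and $\epsilon=1/(32|S|C_\beta)$, and use Dynkin's formula for $E$. We obtain $\kappa'(\beta)\in(0,\beta)$, which can be taken independent of $R$ and $x$, such that
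\begin{equation}\label{e_norefill}
\PP_{\eta'}\big[\eta(\varsigma)\in\GG_n,\ \umax_R(\eta(\varsigma))\ge\beta\big]\le\frac1{32|S|}\quad\text{if }\eta'\in\GG_n\text{ and }\umax_R(\eta')\le\kappa'(\beta)\;.
\end{equation}
When $n=N$, the set $\GG_n$ does not depend on $x$. In that case any point of $R$ can serve as the base point, so these estimates hold for all $R\subset\Ss$ with $|R|\ge2$.

Put $\kappa_1=\kappa/(2|S|)$ and $\kappa_j=\kappa'(\kappa_{j-1})$. We run stages $j=|\Ss|,\dots,2$, beginning with $R=\Ss$. Stage $j$ starts with a set $R$ of size $j$ and a configuration of $\GG_n$ with $\umax_R\le\kappa_j$. It ends at the exit time of $\mathcal A(R,\kappa_{j-1})$. We say that it \emph{fails}, and we stop, if the final configuration is outside $\GG_n$ or has $\umax_R\ge\kappa_{j-1}$. Otherwise some $y\in R$ has $u_y<\kappa_{j-1}$, and we continue with $R\setminus\{y\}$. If $n\le N/3$, then $u_x\ge2$ on $\GG_n$, so $x$ is never removed. If no stage fails, we end with $R=\{y\}$ for some $y$, and
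\[
N-\eta_y\le|S|\kappa_1n+n^{2/3}\le\kappa n\;.
\]

The mean total duration is $O(n^2)$. For a suitable $T$, the duration exceeds $Tn^2$ with probability at most $1/32$. By \eqref{e_norefill}, a failure inside $\GG_n$ has probability at most $1/32$. By \eqref{e_stay}, a visit to $\VV^x(n)\setminus\GG_n$ by time $Tn^2$ has probability $o(1)$. This proves (1).

For (2), we must also bound the probability of a failure by leaving $\VV^x(n)$. Let $Y(t)=\sum_{y\in R\setminus\{x\}}w^y(\eta(t))$, where $R$ is the current set. During stage $j$, every $y\in R\setminus\{x\}$ satisfies $\kappa_{j-1}n\le\eta_y\le\eta_x/2$. For large $n$, \eqref{e_g} then gives $\LL w^y=g(\eta_x)-g(\eta_y)\le0$. Removing a site from $R$ cannot increase $Y$. Hence $Y$, stopped at the end of the procedure, is a nonnegative supermartingale. Just before an exit from $\VV^x(n)$, the sites outside $R$ hold at most $\kappa n\le n/2$ particles. Thus $Y\ge cn$ at that moment, with $c$ independent of $\kappa$. Since $Y(0)\le C(N-\eta_x)$, the maximal inequality completes the proof.
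\end{proof}

\subsection{Iteration over scales}

\begin{proof}[Proof of Theorem \ref{t_loc}]
Fix an integer $K\ge2C_0\max\{1,16C_1\}$. Apply Proposition \ref{p_col} at scale $n+1$, and then Lemma \ref{l_desc}(2) at scale $Kn$ with $\kappa=K^{-2}$. We obtain $T\ge1$ and an integer $n_0$ with the following property. If $n_0\le n\le N/(3K)$ and $\eta\in\VV^x(n+1)$, then with probability at least $3/4$ the process reaches $\VV^x(n/K)$ by time $Tn^2$ and before leaving $\VV^x(Kn)$.

Put $n_j=n_0K^j$. A \emph{step at level $j$} starts in $\VV^x(n_j+1)$. Its target is $\VV^x(n_{j-1})$ if $j\ge1$, and $\xi^x$ if $j=0$. The step ends when the target is reached, when the process leaves $\VV^x(n_{j+1})$, or after time $Tn_j^2$, whichever comes first. If the target is reached, we pass to level $j-1$, or stop if $j=0$. Otherwise we pass to level $j+1$.

A step at level $j\ge1$ reaches its target with probability at least $3/4$, provided that $n_{j+1}\le N/3$. A step at level $0$ does so with probability at least some $p>0$ independent of $N$. Indeed, the total jump rate is bounded, and $\xi^x$ can be reached by a bounded number of jumps from sites other than $x$, each of rate at least $c/n_0$.

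Give level $j$ the value $2^j+2/p$, and give the stopped state the value $0$. A step at level $j$ lowers the value by at least $2^j/8$ in conditional mean. Let $n$ and $n'$ be as in part (1). Let $j_0\ge0$ be the smallest index with $n_{j_0}\ge n$, and let $J$ be the largest index with $n_J+1\le n'$. We may assume that $J$ exists and exceeds $j_0$, since otherwise $n'/n$ is bounded and (1) is trivial. Start at level $j_0$, and run the steps until we stop or arrive at level $J$. During this time the process remains in $\VV^x(n')$. Optional stopping gives
\begin{equation}\label{e_iter}
\PP_\eta[\text{level $J$ is reached}]\le\frac{2^{j_0}+2/p}{2^J}\le C\Big(\frac n{n'}\Big)^{c_0}\;,\qquad c_0:=\frac{\log2}{\log K}\;.
\end{equation}
This proves (1).

Optional stopping also bounds the mean of the sum of $2^j$ over all steps by $8(2^{j_0}+2/p)$. A step at level $j<J$ lasts at most $Tn_j^2\le T(n')^22^{j-J}$. Hence the mean duration of the procedure is at most $C(n')^2$. Take $n'=N/3$ and $n=\kappa N$, with $\kappa$ so small that $J>j_0$ and the right-hand side of \eqref{e_iter} is at most $1/4$. Then, from $\VV^x(\kappa N)$, the process reaches $\xi^x$ by time $CN^2$ with probability at least $1/2$. Combine this with Proposition \ref{p_col} and Lemma \ref{l_desc}(1), both at scale $N$. We get $\PP_\eta[\tau_\Xi\le CN^2]\ge1/4$ for all $\eta\in\Omega_N$. Part (2) follows by the Markov property.
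\end{proof}

\subsection{Pair functions}\label{sec_pair}
Let $\psi$ be a charge, with $h_i$, $w$ and $w_z$ as in Section \ref{sec_work}. Its \emph{pair function} is
\[
q(\eta):=w(\eta)^2-\sum_{i,z}h_i(z)^2\eta^i_z\;.
\]
This is the sum, over ordered pairs of distinct particles, of the products of their $h$-values. When a particle of species $i$ moves from $z$ to $z'$, the function $q$ changes by $2[w-h_i(z)][h_i(z')-h_i(z)]$. Using $-L_ih_i=\psi$ and $\sum_z\psi(z)=0$, we obtain the exact formula
\begin{equation}\label{e_Lq}
\LL q=-2\sum_z\psi(z)\Big\{[g(\eta_z)-1]\,w-g(\eta_z)\frac{w_z}{\eta_z}\Big\}\;.
\end{equation}
On $\VV^x(n)$ we have $|w|,|w_z|\le Cn$ and $q=w^2+O(n)$. If, in addition, $u_z$ is bounded below by a fixed positive constant on the support of $\psi$, then \eqref{e_g} gives
\begin{equation}\label{e_Lq2}
\LL q=-2\sum_z\psi(z)\,\frac{\alpha w-w_z}{\eta_z}+o(1)\;.
\end{equation}
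Put $\bar h=\sum_i\rho_ih_i$. By the definition of $B$ and since $h_i(x)=0$, on $\GG_n$ we have
\begin{equation}\label{e_wz}
w_z/n=\bar h(z)\,u_z+o(1)\quad(z\in\Ss)\;,\qquad w_z/n=o(1)\quad(z\notin\Ss)\;.
\end{equation}
The next lemma supplies charges for which the terms of \eqref{e_Lq2} have the signs we need. It rests on a classical property of positive definite matrices, which need not be symmetric.

\begin{lem}\label{l_charge}
Let $x\in R\subset\Ss$ and $\emptyset\ne A\subset\Ss\setminus R$. There is a charge $\psi$ supported in $R\cup A$ such that $\psi\ge0$ on $A$, $\bar h>0$ on $A$, and $\bar h=0$ on $R$.
\end{lem}

\begin{proof}
A charge supported in $R\cup A$ is determined by its values on $(R\cup A)\setminus\{x\}$, and these values are arbitrary. Let $\mathbb G$ be the matrix that maps them to the values of $\bar h$ on the same set. For $\psi\ne0$,
\[
\psi\cdot\mathbb G\psi=\sum_i\rho_i\,\langle h_i,-L_ih_i\rangle_{m_i}>0\;.
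\]
The diagonal block of $\mathbb G$ indexed by $R\setminus\{x\}$ is therefore invertible. Hence each $v\in\RR^A$ extends uniquely to a charge $\psi$ on $R\cup A$ with $\bar h=0$ on $R$. Let $\mathbb Sv$ be the restriction of $\bar h$ to $A$. Then $v\cdot\mathbb Sv=\psi\cdot\mathbb G\psi>0$ for $v\ne0$. With $v$ and $v'$ ranging over the probability vectors on $A$, the minimax theorem gives
\[
\max_v\min_{v'}\,v'\cdot\mathbb Sv=\min_{v'}\max_v\,v'\cdot\mathbb Sv\ge\min_{v'}\,v'\cdot\mathbb Sv'>0\;.
\]
A maximizer $v$ on the left gives the required charge.
\end{proof}

\subsection{Proof of Proposition \ref{p_bar}}\label{sec_bar}
We use induction on $|\Ss\setminus R|$. For $R=\Ss$ we take $E=0$. Let $R\ne\Ss$, and assume the proposition for all larger sets. Below, $A$ and $A'$ denote nonempty subsets of $\Ss\setminus R$.

For each $A$, take a charge $\psi^A$ from Lemma \ref{l_charge}, with associated functions $\bar h^A$, $w^A$, $q^A$ and $\Lambda^A$. Multiplying the charges by positive constants, in order of increasing $|A|$, we arrange that
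\begin{equation}\label{e_norm}
\bar h^A\ge2\ \text{ on }A\;,\qquad\bar h^A\ge2\bar h^{A'}\ \text{ on }A'\ \text{ whenever }A'\subsetneq A\;.
\end{equation}
Put $l^A=\sum_{z\in A}\bar h^A(z)u_z\ge0$ and $C_*=|S|\max_{A,z}|\bar h^A(z)|$. By \eqref{e_wz},
\begin{equation}\label{e_wl}
|w^A/n-l^A|\le C_*\,\umax_{R\cup A}+o(1)\quad\text{on }\GG_n\;.
\end{equation}

\smallskip\noindent\textbf{Step 1: building blocks.}
Let $\vartheta:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Given $M,\epsilon',s_0>0$, define $\phi$ by $\phi=0$ on $(-\infty,0]$ and
\[
\phi'(s)=\epsilon'\,e^{-2M\sqrt s}\int_0^s\vartheta(t/s_0)\,\frac{dt}t\quad\text{for }s>0\;.
\]
The function $\phi$ is smooth and nondecreasing, vanishes on $(-\infty,s_0]$, and has a bounded derivative. Moreover,
\begin{equation}\label{e_phi}
s\,\phi''(s)+M\sqrt s\,\phi'(s)\le\epsilon'\quad\text{for }s>0\;.
\end{equation}
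The constants $M$ and $\epsilon'$ are chosen below, independently of $s_0$. Since $\phi(\gamma^2)\to\infty$ as $s_0\to0$, we can then fix $s_0<\gamma^2$ such that $\phi(\gamma^2)\ge1$. Define $\Psi^A=\phi(q^A/n^2)$.

We claim that for each $\beta'>0$ there is $\gamma'\in(0,\beta')$ such that, for all $A$ and all large $n$,
\begin{equation}\label{e_block}
n^2\LL\Psi^A\le\epsilon/2\quad\text{on }\GG_n\cap\{\umin_R\ge\beta,\ \umin_{R\cup A}\ge\beta',\ \umax_{R\cup A}\le\gamma'\}\;.
\end{equation}
Write $s=q^A/n^2$. By Taylor's formula,
\[
n^2\LL\Psi^A=\phi'(s)\,\LL q^A+2\Lambda^As\,\phi''(s)+o(1)\;.
\]
We may assume that $s\ge s_0$, since otherwise both derivatives vanish. We estimate the terms of \eqref{e_Lq2}, with constants $C$ that depend only on the model and the charges. For $z\in R$, we have $w^A_z=o(n)$ and $|w^A|/n=\sqrt s+o(1)$. These terms contribute at most $C\sqrt s/\beta+o(1)$. For $z\in A$, we have $\psi^A(z)\ge0$. Moreover, $\alpha l^A\ge\bar h^A(z)u_z$ \emph{because $\alpha\ge1$}. By \eqref{e_wz} and \eqref{e_wl},
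\[
(\alpha w^A-w^A_z)/n\ge-\alpha C_*\gamma'-o(1)\;.
\]
These terms therefore contribute at most $C\gamma'/\beta'+o(1)$. In view of \eqref{e_Lam},
\[
n^2\LL\Psi^A\le2\Lambda^A\Big[s\,\phi''(s)+\frac C\beta\sqrt s\,\phi'(s)\Big]+C\,\|\phi'\|_\infty\frac{\gamma'}{\beta'}+o(1)\;.
\]
Take $M=C/\beta$, and take $\epsilon'$ so small that $2\Lambda^A\epsilon'\le\epsilon/4$ for all $A$. By \eqref{e_phi}, the claim holds for small $\gamma'$.

\smallskip\noindent\textbf{Step 2: gluing.}
Put $\kappa=\kappa_0=\sqrt{s_0}/(10C_*)$, so that $\kappa<\gamma$. For $j=1,\dots,|\Ss\setminus R|$, we successively make the following choices.
\begin{itemize}
\item Let $\beta_j=\min\{\beta,\kappa_{j-1}\}$.
\item Let $\gamma_j<\beta_j$ be the number $\gamma'$ given by \eqref{e_block} for $\beta'=\beta_j$.
\item For $|A|=j$, let $E^A$ be given by the induction hypothesis for $(R\cup A,\beta_j,\gamma_j,\epsilon/2)$. Let $\kappa_j<\gamma_j$ be the smallest of the corresponding thresholds in property (1).
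\end{itemize}
In particular, $E^{\Ss\setminus R}=0$. Define
\[
E:=\min\Big\{1,\ \min_A\,(\Psi^A+E^A)\Big\}\;.
\]

\smallskip\noindent\textbf{Step 3: properties (1) and (2).}
Let $\eta\in\GG_n$ with $\umax_R\le\kappa_0$, and take $A=\Ss\setminus R$. By \eqref{e_wl}, $|w^A|/n\le\sqrt{s_0}/10+o(1)$. Hence $\Psi^A$ vanishes at $\eta$ and at all its neighbors, and so does $E$. This proves (1). It also shows that $(\LL E)(\eta)=0$ in this case.

Now let $\umax_R\ge\gamma$, and suppose that $E^A(\eta)<1$. Then $\umax_{R\cup A}<\gamma_{|A|}<\kappa_0$, so some $z\in A$ has $u_z\ge\gamma$. By \eqref{e_norm} and \eqref{e_wl}, $w^A/n\ge2\gamma-\gamma/10-o(1)$. Thus $q^A/n^2\ge\gamma^2$ and $\Psi^A(\eta)\ge1$. This proves (2).

\smallskip\noindent\textbf{Step 4: property (3).}
Let $\eta\in\GG_n$ with $\umin_R\ge\beta$. If $E(\eta)=1$, then $(\LL E)(\eta)\le0$. By Step 3, we may therefore assume that $E(\eta)<1$ and $\umax_R>\kappa_0$. Among the sets $A$ with $E(\eta)=\Psi^A(\eta)+E^A(\eta)$, choose one of least cardinality $j$. Since $E^A(\eta)<1$, we have $\umax_{R\cup A}<\gamma_j<\kappa_{j-1}$.

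We claim that $u_y\ge\beta_j$ for every $y\in A$. Suppose that this fails for some $y$. Then $\umax_{R\cup(A\setminus\{y\})}\le\kappa_{j-1}$. Since $\umax_R>\kappa_0$, we must have $j\ge2$. Put $A'=A\setminus\{y\}$; then $E^{A'}(\eta)=0$. We check that $\Psi^{A'}(\eta)\le\Psi^A(\eta)$. This is clear if $\Psi^{A'}(\eta)=0$. Otherwise $|w^{A'}|/n\ge\sqrt{s_0}$. For both $A$ and $A'$, the right-hand side of \eqref{e_wl} is at most $\sqrt{s_0}/9$ when $n$ is large. Since $l^A\ge2l^{A'}$ by \eqref{e_norm},
\[
\frac{w^A}n\ge2l^{A'}-\frac{\sqrt{s_0}}9\ge\frac{2|w^{A'}|}n-\frac{\sqrt{s_0}}3\ge\frac{|w^{A'}|}n+\frac{2\sqrt{s_0}}3\;.
\]
Hence $q^A\ge q^{A'}$ for large $n$, and again $\Psi^{A'}(\eta)\le\Psi^A(\eta)$. Thus $A'$ also attains the minimum. This contradicts the choice of $A$ and proves the claim.

We now know that $\umin_{R\cup A}\ge\beta_j$ and $\umax_{R\cup A}<\gamma_j$. We also have $E\le\Psi^A+E^A$ on $\Omega_N$, with equality at $\eta$. By \eqref{e_block} and the induction hypothesis,
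\[
n^2(\LL E)(\eta)\le n^2(\LL\Psi^A)(\eta)+n^2(\LL E^A)(\eta)\le\epsilon\;.
\]
This completes the induction.\qed

\end{document}
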